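\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\del}{\backslash}

\begin{document}

\title{Unavoidable Minors of $k$-Connected Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\it necklace} is a matroid made of a sequence of equal beads, such that the minor left after removing some beads in a fixed manner depends only on how many are removed.
We prove that, for every $k\ge 3$, every sufficiently large $k$-connected matroid has a long necklace as a minor.
The necklace is $k$-connected apart from separations with a bounded side, and its beads have at most $\max\{3,2k-4\}$ elements.
No representability is assumed.
The same holds for every matroid with a large $k$-connected set, and in that generality the bound on the beads is best possible for every $k$.
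For internally $4$-connected matroids we obtain a list of eight families and their duals.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

This paper concerns the minors that a large, well-connected matroid must contain.
Chun, Ding, Oporowski, and Vertigan~\cite{cdov} found the unavoidable parallel minors of graphs of connectivity up to four, and they closed by pointing to the problem of unavoidable minors for matroids of a given connectivity.
We treat that problem for every connectivity and for all matroids.

Our terminology follows~\cite{oxley}.
We write $\lambda(X)=r(X)+r(E-X)-r(E)$ for the connectivity function of a matroid $M$ on $E$.
A set $Z\subseteq E$ is {\it $(k,s)$-connected} if every $X\subseteq E$ with $\lambda(X)<k-1$ satisfies $|Z\cap X|\le s$ or $|Z-X|\le s$.
The matroid $M$ is {\it $(k,s)$-connected} if $E$ is.
Thus $k$-connected matroids are $(k,k-2)$-connected, and internally $4$-connected matroids are $(4,3)$-connected.

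Lov\'asz, Schrijver, and Seymour showed that a large connected matroid has a large circuit or cocircuit (see~\cite{oxley}).
The next case is due to Ding, Oporowski, Oxley, and Vertigan, who settled it first for binary matroids~\cite{doov1} and then in general~\cite{doov2}.

\begin{theorem}
\label{t1}
There is a function $f_{\ref{t1}}$ such that, for $n\ge 3$, every $3$-connected matroid with at least $f_{\ref{t1}}(n)$ elements has a minor isomorphic to $U_{2,n}$, $U_{n-2,n}$, $M(K_{3,n})$, $M^*(K_{3,n})$, or a wheel, whirl, or spike of rank $n$.
\end{theorem}

For graphs, Oporowski, Oxley, and Thomas~\cite{oot} handled connectivities three and four, and Geelen and Joeris~\cite{gj} handled all connectivities.
A {\it $(k;n)$-wheel} consists of $n$ copies of a $t$-vertex tree, joined in a cycle by matchings, together with $k-2t$ hubs.

\begin{theorem}
\label{t2}
There is a function $f_{\ref{t2}}$ such that, for $k\ge2$ and $n\ge3$, every $k$-connected graph of order at least $f_{\ref{t2}}(k,n)$ has $K_{k,n}$ or a $(k;n)$-wheel as a minor.
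\end{theorem}

For matroids of connectivity four, there are results for the bicircular case~\cite{cmsz} and partial results for the binary case~\cite{jowett}.
The relation between highly connected sets and highly connected minors is studied in~\cite{bjosw,lichen}.

We now describe our unavoidable matroids, borrowing a name from~\cite{gj}.
Let $N$ be a matroid on $W\times\{1,\dots,n\}$, where $W$ is a nonempty set with a distinguished subset $W_0$.
The sets $X_i=W\times\{i\}$ are the {\it beads}.
For $I\subseteq\{1,\dots,n\}$, obtain $N_I$ by contracting $W_0\times\{i\}$ and deleting the rest of $X_i$, for each $i\notin I$.
We call $N$ a {\it necklace of length $n$} if, whenever $|I|=|J|$, the increasing bijection from $I$ to $J$ induces an isomorphism from $N_I$ to $N_J$.
It is a {\it $k$-necklace} if, in addition,
\begin{enumerate}
\item each bead has at most $\max\{3,2k-4\}$ elements;
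\item $\lambda(X)\le 2k-4$ for every union $X$ of consecutive beads; and
\item every $N_I$, including $N$ itself, is $(k,10k^2)$-connected.
\end{enumerate}

Our two main results are the following.

\begin{theorem}
\label{kc}
There is a function $f_{\ref{kc}}$ such that, for integers $n\ge k\ge 3$ and $s\ge0$, every matroid with a $(k,s)$-connected set of size at least $f_{\ref{kc}}(k,s,n)$ has a minor isomorphic to a $k$-necklace of length $n$.
In particular, every sufficiently large $k$-connected matroid has such a minor.
\end{theorem}

\begin{theorem}
\label{4c}
There is a function $f_{\ref{4c}}$ such that, for integers $n\ge4$ and $s\ge0$, if a matroid $M$ has a $(4,s)$-connected set of size at least $f_{\ref{4c}}(s,n)$, then $M$ or $M^*$ has a minor isomorphic to $U_{3,n}$, to $M(K_{4,n})$, or to a $4$-necklace of length $n$ of one of the six kinds in Table~\ref{kinds}.
\end{theorem}

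\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
kind & bead $X_i$ & unions of circuits & unions of cocircuits\\ \hline
wide spike & $h_ip_i$ & $X_i\cup X_j\cup X_l$ & $X_i\cup X_j\cup X_l$\\
wide fan & $h_ip_i$ & $p_{i-1}h_ip_ih_{i+1}p_{i+1}$ & $h_{i-1}p_{i-1}h_ip_ih_{i+1}$\\
paddle & $h_ip_iq_i$ & & $X_i$\\
double spike & $h_ip_iq_i$ & $h_ip_ih_jp_j$,\ \ $h_iq_ih_jq_j$ & $X_i\cup X_j$\\
double fan & $h_ip_iq_i$ & $p_ih_{i+1}p_{i+1}$,\ \ $q_ih_{i+1}q_{i+1}$ & $h_ip_iq_ih_{i+1}$\\
spiked fan & $h_ip_iq_i$ & $p_ih_{i+1}p_{i+1}$,\ \ $h_iq_ih_jq_j$ & $h_iq_ip_ih_{i+1}q_{i+1}$
\end{tabular}
\medskip
\caption{Six kinds of $4$-necklace. The indices $i,j,l$ are distinct, and a condition applies whenever all its subscripts lie in $\{1,\dots,n\}$.}
\label{kinds}
\end{table}

Section~\ref{families} discusses these families.
Section~\ref{strips} introduces infinite homogeneous structures called strips, and Section~\ref{necklaces} turns a suitable strip into $k$-necklaces.
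Sections~\ref{small} and~\ref{large} find such a strip when the branch-width is bounded and unbounded, respectively.
Theorem~\ref{4c} is proved in Section~\ref{4proof}.
Throughout, $k\ge3$ and $c=k-1$.

\section{Families of $k$-Connected Matroids}
\label{families}

The dual of a $k$-necklace is a $k$-necklace.
The matroid $U_{c,n}$ is a $k$-necklace with one-element beads and $W_0=\emptyset$.
In a wheel or a whirl, a bead is a rim element, which is contracted, together with a spoke, which is deleted.
The beads of a free spike are its legs, and those of $M(K_{k,n})$ are the stars of the vertices of degree $k$.
Examples of the six kinds in Table~\ref{kinds}, in order, are a truncated free spike, the bicircular matroid of a wheel, the bicircular matroid of $K_{3,n}$, the truncation of $M(K_{3,n})$, the cycle matroid of a double wheel, and the even-cycle matroid of a wheel with an odd edge added in parallel to each rim edge.

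A $k$-necklace is itself $(k,10k^2)$-connected, so Theorem~\ref{kc} is a characterization.
A minor-closed class has arbitrarily large $(k,s)$-connected sets for some $s$ if and only if it contains arbitrarily long $k$-necklaces.
Like the spikes in Theorem~\ref{t1}, our families are specified by their structure and contain many matroids of each length.

The next proposition shows that the bound on the beads in Theorem~\ref{kc} cannot be lowered.
For $k=3$, apply it to $U_{1,3}$.
For $k\ge4$, apply it to a $(k-2)$-element circuit with every element doubled.

\begin{proposition}
\label{sharp}
Let $Q$ be a connected binary matroid of corank $c$ in which every element is in a parallel pair.
For some $s$, there are arbitrarily large $(k,s)$-connected matroids in which every sufficiently long $k$-necklace minor has beads of size at least $|E(Q)|$.
\end{proposition}

\begin{proof}
Take a standard representation of the direct sum of $m$ copies of $Q$.
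Add $c$ rows in which each copy has an identity matrix on its $c$ nonbasic columns and zeros elsewhere.
Let $M$ be the resulting binary matroid, and let $M^+$ be its extension by the set $V$ of unit vectors of the new rows.
Each copy spans $V$, and $M^+/V$ is the original direct sum.
Hence a partition of $E(M)$ with $\lambda<c$ cannot have a whole copy on each side, and it splits fewer than $2c$ copies.
So $M$ is $(k,2c|E(Q)|)$-connected.

Suppose that $N=M/C\del D$ is $(k,10k^2)$-connected, and put $N^+=M^+/C\del D$.
Call the components of $N^+/V$ {\it pieces}.
In the representation of $N^+$, the span of a piece $X$ meets the span of $V$ in a subspace $V_X$ whose dimension is at most the corank of the piece.
Every connected proper minor of $Q$ has corank less than $c$, because contracting an element creates a loop.
Moreover, a union of pieces with the same subspace $V_X$ has $\lambda_N\le\dim V_X$.
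There are boundedly many subspaces, so only boundedly many elements of $N$ lie in pieces that are not whole copies of $Q$.

Now let $N$ be a long $k$-necklace whose beads are smaller than $Q$.
It has many whole copies, each meeting at least two beads.
If $I$ is chosen uniformly at random, then each such copy loses some but not all of its elements in $N_I$ with probability at least $1/2$.
For some $I$, this contradicts the preceding paragraph applied to $N_I$.
\end{proof}

\section{Fundamental Graphs and Strips}
\label{strips}

For disjoint sets $S$ and $T$, put $\sqcap(S,T)=r(S)+r(T)-r(S\cup T)$, and let $\kappa(S,T)$ be the minimum of $\lambda(X)$ over $S\subseteq X\subseteq E-T$.
Tutte's Linking Theorem (see~\cite{oxley}) says that some minor $N$ on $S\cup T$ has $\lambda_N(S)=\kappa(S,T)$.
The {\it nullity} of $X$ is $|X|-r(X)$.
We use two standard inequalities.
In the first, $N$ is a minor of $M$ and $X\subseteq E(N)$ (see~\cite{ghmo}).
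The second, due to Bixby and Coullard (see~\cite{oxley}), holds for $P,Q\subseteq E-e$.
\begin{gather}
\lambda_M(X)\le\lambda_N(X)+\lambda_M(E(N)),\label{minor}\\
\lambda_M(P\cap Q)+\lambda_M(P\cup Q\cup e)\le\lambda_{M\del e}(P)+\lambda_{M/e}(Q)+1.\label{bc}
\end{gather}
Our first lemma adapts an argument of Geelen, Gerards, Robertson, and Whittle~\cite{ggrw}.

\begin{lemma}
\label{shrink}
If $\lambda(X)\le d$, then all but fewer than $4^d$ elements of $X$ can be deleted or contracted without changing $\kappa(S,T)$ for any disjoint $S,T\subseteq E-X$.
\end{lemma}

\begin{proof}
We may assume that no element of $X$ can be removed in this way.
We show by induction on $j$ that each $X'\subseteq X$ with $\lambda(X')\le j$ has fewer than $4^j$ elements.
Take $e\in X'$.
Some partition $(P_1,P_2)$ of $E-e$ has $\lambda_{M\del e}(P_1)<\kappa_M(P_1-X,P_2-X)$.
Submodularity gives
\[
\lambda_{M\del e}(X'\cap P_i)+\lambda_M(X'\cup P_i)\le\lambda_M(X')+\lambda_{M\del e}(P_i),
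\]
so $\lambda_{M\del e}(X'\cap P_i)<j$ for $i=1,2$.
This settles $j=0$.
Dually, some partition $(Q_1,Q_2)$ of $E-e$ has $\lambda_{M/e}(X'\cap Q_l)<j$ for $l=1,2$.
By~\eqref{bc}, each of the four sets $X'\cap P_i\cap Q_l$ lies in a subset of $X'$ with $\lambda_M\le j-1$.
Thus $|X'|\le4(4^{j-1}-1)+1$.
\end{proof}

Although our matroids need not be representable, we can speak of them in the language of matrices, as in~\cite{ggk,schrijver}.
Fix a basis $B$.
Its elements are the {\it rows}, and the other elements are the {\it columns}.
A column is {\it adjacent} to the rows in its fundamental circuit.
The resulting {\it fundamental graph} is connected exactly when $M$ is.
The rank between the rows of $X$ and the columns of $Y$ is
\[
\rho(X,Y)=r\bigl((Y-B)\cup(B-X)\bigr)-|B-X|.
\]
The function $\rho$ determines $M$, and duality interchanges rows with columns.
The following facts are direct consequences of the definition and submodularity.

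\begin{enumerate}
\item[(F1)] On the columns, $\rho(X,\cdot)$ is the rank function of a minor of $M$.
We speak of spanning and independence {\it on $X$}, and likewise for rows.
If $X\subseteq X'$ and $Y\subseteq Y'$, then
$\rho(X',Y')-\rho(X',Y)\ge\rho(X,Y')-\rho(X,Y)$.
In particular, spanning on $X'$ implies spanning on $X$.
\item[(F2)] A row with no neighbor in $Y$ does not affect $\rho(X,Y)$, and dually.
If no row of $X_2$ is adjacent to a column of $Y_1$, then
$\rho(X_1\cup X_2,Y_1\cup Y_2)\ge\rho(X_1,Y_1)+\rho(X_2,Y_2)$.
So a triangular pattern of edges with a full diagonal has full rank.
\item[(F3)] To {\it discard} an element is to contract it if it is a row and to delete it if it is a column.
This does not change $\rho$ on the other elements.
Let $M[X]$ be obtained by discarding $E-X$.
For disjoint $X$ and $Y$, the connectivity of $X$ in $M[X\cup Y]$ is $\lambda(X,Y)=\rho(X,Y)+\rho(Y,X)$.
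\item[(F4)] A set $F$ is {\it nonsingular} if $\rho(F,F)=|F|/2$.
We may then {\it pivot} on $F$, replacing $B$ by the basis $B\triangle F$.
For $X,Y\subseteq E-F$, the new rank is $\rho(X\cup F,Y\cup F)-|F|/2$.
If $F\subseteq X$, then $M[X]$ is unchanged.
\item[(F5)] If a column $y\in X$ is spanned on $E-X$ by the other columns of $X$, then $y$ is in the closure of $X-y$.
Hence discarding $y$ does not change the connectivity of any set containing $X$, in any minor containing that set.
The dual holds for rows.
\end{enumerate}

{\it From now on, $\cM$ is a class of matroids that is closed under isomorphism, minors, and duality, and that omits $U_{c,n}$ for some $n$.}

A {\it strip} consists of a finite set $O$ of {\it constants}, a finite nonempty set $W$ of {\it families}, and a {\it member} $w_t$ of each family $w$ for each {\it time} $t\in\mathbb{Q}$.
Each constant is a row or a column, and each family consists of rows or of columns.
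There is also a function $\rho$ on pairs of finite sets.
It is invariant under increasing bijections of $\mathbb{Q}$, and on each finite set it comes from a matroid in $\cM$ with a basis.
We extend $\rho$ to infinite sets by taking suprema.
A {\it bead} is the set of members with a given time.
For $A\subseteq W$, let $A^-$ and $A^+$ be the sets of members of families in $A$ with negative and positive times.

Strips arise as follows.
Suppose that, for arbitrarily large $m$, some matroid in $\cM$ with a basis has disjoint numbered sets $O,X_1,\dots,X_m$ of bounded size, with the $X_i$ nonempty.
By Ramsey's theorem and compactness, there is a strip in which the constants and any finitely many beads are a copy of $O$ and some subsequence of the $X_i$, in one of these matroids.
We say that this strip is {\it extracted} from the given sets.

\begin{lemma}
\label{span}
Let $J$ be an open interval, and let $X$ be a set in a strip that contains no member with time in $J$.
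The members of any one family with times in $J$ form, on $X$, a uniform matroid of rank less than $c$.
So any $c$ of them span the rest on $X$.
\end{lemma}

\begin{proof}
By invariance, the rank of a finite set of these members depends only on its size.
A uniform matroid of rank at least $c$ and large corank has a $U_{c,n}$-minor.
Apply this to the finite subsets of $X$.
\end{proof}

Let $K$ be the graph on $W$ in which a row family is joined to a column family if the rank between them is infinite.
The strip is {\it connected} if $K$ is connected.
It is {\it linked} if $\lambda(O_1\cup W^-,O_2\cup W^+)\ge c$ for every partition $(O_1,O_2)$ of $O$.
By Lemma~\ref{span}, we may replace $W^-$ and $W^+$ here by any finite subsets $Z^-$ and $Z^+$ having at least $c$ members of each family.
Being linked then says that $\kappa(Z^-,Z^+)\ge c$ in the matroid on $O\cup Z^-\cup Z^+$.
A strip is {\it good} if it is connected and linked.

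\begin{lemma}
\label{hub}
A connected strip with $\rho(O,W^+)\ge c$ or $\rho(W^+,O)\ge c$ is good.
\end{lemma}

\begin{proof}
By duality, assume the former.
Then $\lambda(O_1\cup W^-,O_2\cup W^+)$ is at least $\rho(O_1,W^+)+\rho(O_2,W^-)$, which is at least $\rho(O,W^+)$.
\end{proof}

A strip is {\it triangular} if no row member is adjacent to an earlier column member.
For such a strip, let $D$ be the fundamental graph of a bead, regarded as a graph on $W$.
Let $K_0$ join a row family $h$ to a column family $p$ when $h_t$ is adjacent to $p_u$ for $t<u$.
By (F2), we have $K=D\cup K_0$.
The strip is {\it tidy} if it is triangular and $D$ is connected.
In a tidy strip, every bead split by a partition has an edge across it.
Applying (F2) to the edges in each direction gives
\begin{equation}
\label{split}
\lambda(X,Y)\ge\text{the number of beads in $X\cup Y$ that meet both $X$ and $Y$.}
\end{equation}

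\begin{lemma}
\label{tidy}
If there is a good strip, then there is a good tidy strip with the same number of families.
\end{lemma}

\begin{proof}
By Lemma~\ref{span}, $\rho(W^+,W^-)$ is finite.
Choose a nonsingular set $F$ of this rank whose columns have times below $0$ and whose rows have times above $1$.
Pivot on $F$, add $F$ to the constants, and keep the members with times in $(0,1)$.
By (F4) and the maximality of $F$, the new strip is triangular.
Also by (F4), the graph $K$ is unchanged and the strip is still linked.

Take a spanning tree of $K$.
Assign integers $o(w)$ to the families so that, for each tree edge $hp$ with $h$ a row family, $o(h)<o(p)$ if $hp\in K_0$, and $o(h)=o(p)$ otherwise.
Embed the lexicographic product $\mathbb{Q}\times\mathbb{Z}$ in $\mathbb{Q}$, and let the new member $w_t$ be the old member of $w$ with time $(t,o(w))$.
This strip is triangular, its beads contain the tree, and it is linked by Lemma~\ref{span}.
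\end{proof}

\section{Some Necklaces in Good Strips}
\label{necklaces}

In this section we reduce a good strip until it has few families, and then remove its constants.
In a triangular strip, the {\it width} of $A\subseteq W$ is
\[
\omega(A)=\rho(O\cup W^-,A^+)+\rho(A^-,O\cup W^+).
\]
This function is monotone and submodular.
A single family has width less than $c$, by Lemma~\ref{span}.
If the strip is linked, then taking $O_1=\emptyset$ shows that $\omega(W)\ge c$.
The first lemma plays the part of the balancing step in~\cite{gj}.

\begin{lemma}
\label{restrict}
Suppose that, in a good tidy strip, $K[A]$ is connected and $\omega(A)\ge c$.
Then there is a good strip whose set of families is $A$.
\end{lemma}

\begin{proof}
Keep the members of families in $A$ with times in $(0,1)$.
Add to the constants $3c$ whole beads before time $0$ and $3c$ whole beads after time $1$.
The new strip is connected.
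Suppose that some partition with $\lambda<c$ shows that it is not linked.
By~\eqref{split}, there is a union $Z^-$ of $c$ early beads that lies on one side, and likewise a union $Z^+$ of $c$ late beads.
They lie on the same side, since the original strip is linked.

Let $Y$ be the set of members of the new strip on the other side.
Let $O_1$ be the set of original constants on the side of $Y$, and put $O_2=O-O_1$.
By (F2),
\begin{align*}
\rho(O_2\cup Z^-\cup Z^+,\,Y\cup O_1)&\ge\rho(O_2\cup Z^-,Y)+\rho(Z^+,O_1),\\
\rho(Y\cup O_1,\,O_2\cup Z^-\cup Z^+)&\ge\rho(Y,O_2\cup Z^+)+\rho(O_1,Z^-).
\end{align*}
Lemma~\ref{span} gives $\rho(Z^+,O_1)\ge\rho(Y,O_1)$ and $\rho(O_1,Z^-)\ge\rho(O_1,Y)$.
Adding, we find that $\lambda\ge\rho(O\cup Z^-,Y)+\rho(Y,O\cup Z^+)=\omega(A)$, a contradiction.
\end{proof}

\begin{lemma}
\label{pivot}
Suppose that, in a good tidy strip, $hp$ is an edge of $D$ but not of $K_0$.
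Then there is a good tidy strip whose beads carry the same matroid, with the basis changed by pivoting on $\{h,p\}$.
\end{lemma}

\begin{proof}
Say that $h$ is the row family.
Take the constants and $m$ beads.
The pairs $\{h_t,p_t\}$ induce a matching, so we may pivot on their union.
When the constants are discarded, triangularity says that each initial segment of beads is spanned by its rows.
This remains true, since each bead keeps its number of rows.
It follows that, in either basis, the matroid on one bead is obtained by contracting the earlier beads and deleting the later ones.
Let $m$ grow and extract a strip.
It is tidy and has the required beads.

To see that it is linked, choose any $2c$ of the $m$ beads, and assume that exactly $c$ of them have negative times.
Let $Z_1$ consist of these and $O_1$, and let $Z_2$ consist of the other $c$ beads and $O_2$.
Let $F_1$ and $F_2$ be the unions of the pairs in the unchosen beads with negative and positive times, and put $F=F_1\cup F_2$.
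The pivots in the chosen beads do not affect connectivity.
So, by (F4), it suffices to prove in the original strip that
\begin{equation}
\label{goal}
\rho(Z_i\cup F,Z_j\cup F)\ge\rho(Z_i,Z_j)+|F|/2\qquad\text{for }\{i,j\}=\{1,2\}.
\end{equation}
Let $P$ be the set of members of $p$ in $Z_j$.
It has no neighbor in $F_j$, and it spans the columns of $F_j$ on $Z_i\cup F_i$.
By (F2), adding the rows of $F_j$ to $Z_i\cup F_i$ raises the rank on $P\cup F_j$ by $|F_j|/2$.
By (F1), it does the same on $Z_j\cup F$.
Therefore
\[
\rho(Z_i\cup F,Z_j\cup F)\ge\rho(Z_i\cup F_i,Z_j\cup F_i)+|F_j|/2 .
\]
The dual argument, using the members of $h$ in $Z_i$, gives $\rho(Z_i\cup F_i,Z_j\cup F_i)\ge\rho(Z_i,Z_j)+|F_i|/2$.
This proves~\eqref{goal}.
\end{proof}

Call a good tidy strip {\it reduced} if $|W|$ is as small as possible and, subject to this, $D$ has as few cut vertices as possible.

\begin{lemma}
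\label{count}
A reduced strip has $2\le|W|\le\max\{3,2c-2\}$ and $\omega(W)\le2c-2$.
If $c=3$ and $|W|=4$, then $K$ is a star whose center has width zero.
\end{lemma}

\begin{proof}
Since $\omega(W)\ge c$, we have $|W|\ge2$.
Let $T$ be the set of cut vertices of $K$, and put $U=W-T$.
For $x\in U$, Lemmas~\ref{tidy} and~\ref{restrict} give $\omega(W-x)\le c-1$.
Hence $\omega(W)\le2c-2$.
Moreover $\omega(W-x)<\omega(W)$, so adding $x$ to any subset of $W-x$ increases its width.
Adding all but one vertex of $U$ to $T$, we get
\begin{equation}
\label{budget}
|U|+\omega(T)\le c.
\end{equation}

We claim that every edge $hp$ of $K$ with both ends in $T$ belongs to $K_0$.
If not, then it is an edge of $D$, its ends are cut vertices of $D$, and Lemma~\ref{pivot} applies.
By (F4), the pivot does not affect whether any other vertex is a cut vertex.
By a theorem of Tutte, each element of a connected matroid can be either deleted or contracted so as to keep it connected.
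So $h$ and $p$ cease to be cut vertices, contrary to the choice of the strip.

Fix $v\in U$.
For each $x\in T$, choose a neighbor $y(x)$ that $x$ separates from $v$.
Two vertices cannot each separate the other from $v$.
It follows that $y$ is injective, and that no cycle of $K$ contains two of the edges $xy(x)$.
These edges form disjoint paths covering $T$, each ending in $U-v$.
From a path with $m$ vertices in $T$, choose $\lfloor m/2\rfloor$ disjoint edges inside $T$.
If $\mu$ edges are chosen in all, then $|T|\le2\mu+|U|-1$.
The chosen edges lie in $K_0$, and they form the only perfect matching of $K_0$ on their ends.
The adjacency pattern on these ends can thus be put in triangular form, and (F2) gives $\omega(T)\ge2\mu$.
With~\eqref{budget}, this yields
\[
|W|\le2|U|-1+2\mu\le2c-1-2\mu .
\]

Suppose that $|W|=2c-1$.
Then, for all choices of $v$ and $y$, we have $\mu=0$ and $y$ is a bijection from $T$ to $U-v$.
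Hence $y$ is determined by $v$.
Take $x\in T$, and note that each component of $K-x$ meets $U$.
Varying $v$, we see that $K-x$ has just two components, each with just one neighbor of $x$, and that both neighbors lie in $U$.
They are therefore leaves, and $|W|=3$.

Finally, let $c=3$ and $|W|=4$.
A $4$-cycle has $|U|=4$, and a path has $|U|=2$ and $\mu=1$.
Both violate~\eqref{budget}.
So $K$ is a star, and~\eqref{budget} gives $\omega(T)=0$.
\end{proof}

\begin{lemma}
\label{close}
Suppose that a good tidy strip has $|W|\le\max\{3,2c-2\}$ and $\omega(W)\le2c-2$.
Then the matroid $M$ on its constants and any $n$ beads has a minor on those beads that is a $k$-necklace.
\end{lemma}

\begin{proof}
Consider first $2c$ beads.
By the Linking Theorem, the constants can be deleted or contracted so that the first $c$ beads have connectivity at least $c$.
Remove the constants from $M$ in this same way to obtain $N$, and let $W_0$ be the set of row families.
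By invariance, $N$ is a necklace.
Each union of consecutive beads has connectivity at most $\omega(W)\le 2k-4$ in $M$, and hence in $N$.

Suppose that $(X,Y)$ is a partition of $E(N)$ with $\lambda_N(X)<c$.
By~\eqref{minor} and~\eqref{split}, it splits at most $3c-3$ beads.
If each side contained $2c-1$ whole beads, then $c$ beads of one side would precede $c$ beads of the other, and the minor on these would give $\lambda_N(X)\ge c$.
So one side meets at most $5c-5$ beads and has fewer than $10k^2$ elements.
The same argument applies to each $N_I$.
\end{proof}

\section{Unavoidable Minors for Bounded Branch-Width}
\label{small}

A {\it track of order $d$} is a matroid in $\cM$ with a basis, an ordered partition $(L,E_1,\dots,E_m,R)$ of its ground set, a set $S\subseteq L$ of $d$ rows, and a set $T\subseteq R$ of $d$ columns, subject to two conditions.
First, no row is adjacent to a column in an earlier part.
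Second, $\rho(S,T)=d=\rho(X,E-X)$ for each set $X=L\cup E_1\cup\dots\cup E_i$, where $0\le i\le m$.
The sets $E_i$ are the {\it blocks}, and an {\it interval} is a union of consecutive blocks.
In a track, we measure the rank of columns on $S$ and the rank of rows on $T$.
Since $S$ spans the rows of $X$ on $E-X$, we have the following fact and its dual.
\begin{equation}
\label{transfer}
\text{\it For columns in an interval, spanning on $S$ implies spanning on all earlier rows.}
\end{equation}

To avoid a long hierarchy of constants, we work in an ultraproduct of tracks over a nonprincipal ultrafilter.
All subsets considered there are internal, so theorems about finite matroids apply to them.
Every finite minor of the ultraproduct is in $\cM$.

\begin{lemma}
\label{types}
Take an ultraproduct of tracks of order $d$ with blocks of bounded size, and a set $Z$ in it.
Suppose that certain nonempty intervals are called {\rm rich}, that there is at least one, and that each is a disjoint union of two rich intervals.
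Then there are a rich interval $I$, a partition of $I$ into finitely many {\rm types}, and sets $Y_1,Y_2,\ldots\subseteq I$, each with one element of every type, such that the following hold.
\begin{enumerate}
\item[(i)] Each type consists of rows or of columns, is contained in or disjoint from $Z$, and meets every rich subinterval of $I$.
\item[(ii)] $Y_i$ precedes $Y_{i+1}$, and a rich interval lies between them.
\item[(iii)] Each type is spanned by its elements in any $c$ of the sets $Y_i$.
\item[(iv)] The edges within $Y_i$, and those between $Y_i$ and $Y_j$ for $i<j$, do not depend on $i$ and $j$.
Let $K$ be the graph that these edges define on the types.
\item[(v)] An edge whose ends lie after $Y_c$ and before some $Y_j$ joins types that are adjacent in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the elements of each block.
A {\it class} is a set of blocks that agree in their numbered fundamental graphs, in the positions of their rows, and in the positions of their elements of $Z$.
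The elements in one position of one class form a type.
The {\it weight} of a class is the sum of the ranks of its types, so weights are bounded.
Choose a rich interval $I$ and a partition of its blocks into finitely many classes so that the numbers of classes of each weight, read from the largest possible weight down, are lexicographically least.
Then the blocks of a class that lie in a given rich subinterval cannot be covered by finitely many classes of smaller weight.
In particular, (i) holds.

Take disjoint rich subintervals $J_1,J_2,\dots$ in increasing order.
Form $Y_i$ from one block of each class in $J_{2i}$.
We require that no new element be spanned by a set of previously chosen elements of its type, unless that set spans the type.
This forbids only finitely many classes of smaller weight, so the choice is possible.
The chosen elements of a type then form a uniform matroid spanning the type.
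Its rank is less than $c$, which gives (iii).
Ramsey's theorem provides a subsequence satisfying (iv).

For (v), let the edge join a row $x$ to a column $y$.
If they share a block, then the same edge occurs in $Y_1$.
Otherwise $x$ precedes $y$.
By (iii) and the dual of~\eqref{transfer}, some $x'\in Y_1\cup\dots\cup Y_c$ of the type of $x$ is adjacent to $y$.
Similarly, $x'$ is adjacent to an element of the type of $y$ in $Y_j\cup\dots\cup Y_{j+c}$.
\end{proof}

\begin{proposition}
\label{bounded}
Suppose that, for some $s$, matroids of bounded branch-width in $\cM$ have arbitrarily large $(k,s)$-connected sets.
Then there is a good strip.
\end{proposition}

\begin{proof}
Consider chains $X_0\subset\dots\subset X_m$ in members of $\cM$, where each $\lambda(X_i)\le d$ and each $X_i-X_{i-1}$ meets a $(k,s)$-connected set $Z$.
A branch-decomposition shows that, for some $d$, there are arbitrarily long such chains.
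Take $d$ least.
There are then arbitrarily long chains with $\kappa(X_0,E-X_m)=d$.
Otherwise each long stretch of a chain would enclose a set of smaller connectivity, and using every second stretch would contradict the choice of $d$.

Put $L=X_0$, $R=E-X_m$, and $E_i=X_i-X_{i-1}$.
Shrink $Z$ so that it has one element in each $E_i$ and no others.
Apply Lemma~\ref{shrink} to each $E_i-Z$ in turn.
Now the sets $E_i$ have bounded size, $Z$ is still $(k,s)$-connected, and $\kappa(L,R)=d$.
Write the minor on $L\cup R$ given by the Linking Theorem as $M/C\del C'$, with $C$ independent and $C'$ coindependent.Let $B$ consist of $C$ and a basis of this minor that contains a basis of $L$.
Then $\rho(L,R)=d$.
Since $\lambda(X_i)\le d$, (F3) shows that we have a track of order $d$.

Let $M$ be an ultraproduct of such tracks with $m\to\infty$.
Apply Lemma~\ref{types}, calling an interval rich if it is infinite.
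Let $A$ be a component of $K$ containing a type that lies in $Z$.
Let $\tau$ be the number of types, and put $m_0=2^\tau(c+1)$.
For a large finite $m$, let $J$ be the interval between $Y_c$ and $Y_{c+m_0+m+1}$.
Call the first $m_0$ sets $Y_i$ in $J$ {\it spare}.
Let $P_1,\dots,P_m$ be the parts of the other $m$ sets that have types in $A$, and let $P$ be their union.
Let $P'$ and $P''$ be the unions of the first $c$ and the last $c$ of them.
Let $O$ be the union of $E-J$ and the spare sets.

We claim that $\kappa(P',P'')\ge c$ in $M[O\cup P'\cup P'']$.
Suppose that a partition with $\lambda<c$ separates $P'$ from $P''$.
Some $c+1$ spare sets are divided in the same way.
By (iv) and (F2), this division separates no two adjacent types, since that would give $\lambda\ge c$.
So it assigns each component of $K$ to one side.
Discard from $J$ everything except $P'$, $P''$, and the elements of these $c+1$ sets with types outside $A$.

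Now extend the partition to all of $E$.
For each component other than $A$, put all its elements in $J$ on its assigned side.
Cut $J$ into two intervals, one containing $P'$ and the other $P''$, and put their elements with types in $A$ on the sides of $P'$ and $P''$, respectively.
By (v), none of the sets just placed has an edge to the rest of its interval.
So (iii), \eqref{transfer}, and (F5) show that the extension does not increase $\lambda$.
But, by (i) and (ii), each side now has infinitely many elements of $Z$.
This contradiction proves the claim.

Remove $O$ from $M[O\cup P]$ in the way given by the claim and the Linking Theorem, and call the resulting finite matroid $N$.
Then $\lambda_N(P_1\cup\dots\cup P_i)\ge c$ for $c\le i\le m-c$.
By (iii), \eqref{transfer}, and (F5), this persists if we discard any of the sets $P_j$, using their original rows and columns, provided that $c$ of them remain on each side.

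The set $P$ has connectivity at most $2d$ in $M[O\cup P]$, and its rank there exceeds its number of rows by at most $d$.
Hence $N$ has a basis that differs from the original rows of $P$ in at most $5d$ elements.
Use this basis, take as constants the sets $P_j$ that meet the difference, let $m$ grow, and extract a strip from the other sets $P_j$.
The strip is linked by the preceding paragraph.

Finally, consider a nontrivial partition of $A$ and any $j$ of the sets $P_i$.
By (iv) and (F2), the induced partition of their union has $\lambda\ge j-1$ in the original basis.
Passing to $N$ loses at most $2d$ by~\eqref{minor}, and the constants account for a further bounded loss.
So some two families on opposite sides have infinite rank between them, and the strip is connected.
\end{proof}

\section{Unavoidable Minors of $k$-Connected Matroids}
\label{large}

In this section we show that unbounded branch-width also gives a good strip, and we deduce Theorem~\ref{kc}.
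{\it Until the end of Proposition~\ref{unbounded}, we assume that there is no good strip.}
We use no grid theorem.
However, the plan of disentangling one linkage from another, and the use of nested circuits, come from the proofs of grid theorems in~\cite{djgt,ggw}.

We need two published results.
The first is due to Geelen and Kabell~\cite{gk}, and $B(G)$ denotes the bicircular matroid of $G$.
The second follows from the connectivity of the excluded minors for branch-width, proved in~\cite{ggrw}.

\begin{theorem}
\label{t3}
For all $j$ and $t$, every matroid of sufficiently large rank has $j$ disjoint cocircuits or a minor isomorphic to $U_{t,2t}$, $M(K_t)$, or $B(K_t)$.
\end{theorem}

\begin{theorem}
\label{t4}
There is a nondecreasing function $g$ such that, for every $j$, every matroid of sufficiently large branch-width has a {\rm $j$-tight} minor.
This is a matroid with more than $j$ elements in which, for each $i\le j$, every set $X$ with $\lambda(X)\le i$ has $|X|\le g(i)$ or $|E-X|\le g(i)$.
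\end{theorem}

\begin{lemma}
\label{circuits}
For every $j$, each member of $\cM$ of sufficiently large nullity has $j$ disjoint circuits.
\end{lemma}

\begin{proof}
Subdivide each edge of $K_{c,m}$ once, and regard the new vertices as columns.
This is a fundamental graph of the cycle matroid of the cone over $K_{c,m}$.
It is also one of the bicircular matroid of $K_{c,m}$ with a loop at each vertex.
If $\cM$ contained all $M(K_t)$ or all $B(K_t)$, we could therefore extract a connected strip with $\rho(O,W^+)=c$, contrary to Lemma~\ref{hub}.
Now apply Theorem~\ref{t3} to the dual.
\end{proof}

The next lemma is the key step.
It finds a set of large nullity whose contraction does little harm to a given linkage.

\begin{lemma}
\label{cheap}
There is a function $f_{\ref{cheap}}$ with the following property.
Let $X$ and $U$ be disjoint sets in $M\in\cM$, where $|X|\le x$ and $U$ has nullity at least $f_{\ref{cheap}}(x,r)$ in $M/X$.
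Then some $U'\subseteq U$ has nullity at least $r$ in $M$ and satisfies
\[
\kappa_{M/(A\cup U')}(S,T)\ge\kappa_{M/A}(S,T)-c
\]
for all disjoint $A,S,T\subseteq X$.
\end{lemma}

\begin{proof}
The inequality passes to subsets of $U'$, and contracting part of $X$ changes nullities by at most $x$.
So we may treat the triples $(A,S,T)$ one after another, and we may take $A=\emptyset$ and measure nullity in $M$.
Put $d=\kappa(S,T)$.
Applying (F3) to the minor from the Linking Theorem, we may shrink $S$ and $T$ so that $|S|=|T|=d$.

Suppose that, for fixed $d$ and $r$, there are counterexamples in which $U$ has unbounded nullity.
Contract a maximal subset of $U$ that keeps $\kappa(S,T)=d$.
This subset has nullity less than $r$.
Then delete a maximal subset of $E-(S\cup T\cup U)$ that keeps $\kappa(S,T)=d$.
We still have counterexamples with unbounded nullity.
Now $\kappa(S,T)$ drops if we contract any element of $U$ or delete any element of $R=E-(S\cup T\cup U)$.
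By the Linking Theorem, $S$ and $T$ are bases of $M/R\del U$.
The set $R$ is independent and $U$ is coindependent, since otherwise this minor could be obtained in another way.
Thus $S\cup R$ is a basis of $M$, with $\rho(S,T)=d$.

The sets $Y$ with $S\subseteq Y\subseteq E-T$ and $\lambda(Y)=d$ are closed under union and intersection.
For each $e\in R\cup U$, two of them differ in $e$ alone.
So a maximal chain of them grows by one element at a time.
By (F3), it defines a track of order $d$ with one-element blocks.

In an ultraproduct of these tracks, call an interval rich if its columns have infinite nullity.
When an interval is cut in two, its nullity exceeds the sum of the two nullities by at most $d$.
So each rich interval splits into two, and Lemma~\ref{types} applies.
Let $J$ be a rich interval between $Y_c$ and $Y_{c+1}$.
For each component $H$ of $K$, let $U_H$ be the set of columns of $J$ with types in $H$.
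From $S$ and the parts of the sets $Y_i$ with types in $H$ we extract a connected strip.
So (iii) and Lemma~\ref{hub} give $\rho(S,U_H)<c$.
By (v),
\[
r(U\cap J)\ge\sum_H\rho(J,U_H)\ge\sum_H\bigl(r(U_H)-d\bigr),
\]
and therefore some $U_H$ has infinite nullity.
Both $S$ and $T$ span $M/(R\cup U_H)$, whose rank is $d-\rho(S,U_H)$.
Hence $\kappa_{M/U_H}(S,T)>d-c$.
Transferring this to the factors contradicts their being counterexamples.
\end{proof}

We also need a refinement of the Linking Theorem.

\begin{lemma}
\label{link}
Let $S$ and $T$ be disjoint, with $S$ independent and $\sqcap(S,T)\le j\le\kappa(S,T)$.
Then some set $C$ is independent in both $M/S$ and $M/T$ and has $\sqcap_{M/C}(S,T)=j$.
Also, some $j$-element set $S'\subseteq S$ has $\kappa_{M/(S-S')}(S',T)=j$.
\end{lemma}

\begin{proof}
Choose $C\subseteq E-(S\cup T)$ minimal with $\sqcap_{M/C}(S,T)\ge j$.
Then equality holds.
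If $e\in C$ were spanned by $S\cup(C-e)$ or by $T\cup(C-e)$, then omitting $e$ would not decrease this quantity.
For the second statement, let $S-S'$ be a basis of $S$ in $M/(T\cup C)$.
\end{proof}

The next two lemmas construct many long circuits that are well linked to one another.

\begin{lemma}
\label{nest}
For all $l$ and $t$, if $j$ is large and $M\in\cM$ is $j$-tight, then, after possibly replacing $M$ by $M^*$, there are disjoint sets $R,V_1,\dots,V_t$ such that each $V_i$ is an $l$-element circuit of $M/(R\cup V_1\cup\dots\cup V_{i-1})$.
\end{lemma}

\begin{proof}
A {\it stack} is a matroid whose ground set is a disjoint union of $l$ bases.
Suppose that a matroid of rank $r$ has $l$ disjoint sets of ranks $r-\delta_1,\dots,r-\delta_l$.
Contracting at most $\sum\delta_i$ elements makes them all spanning, so there is a stack minor of rank at least $r-\sum\delta_i$.

We first show that, for any $m$ and for large $j$, either $M$ or $M^*$ has a stack minor of rank at least $m$.
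Suppose not, and fix a basis $B$.
Given $X\subseteq E$, choose a set $Y$ of columns outside $X$ maximizing $|Y|-l\rho(X,Y)$.
By Edmonds' base packing theorem (see~\cite{oxley}), the matroid that $Y$ forms on $X$ has $l$ disjoint bases.
Thus $\rho(X,Y)<m$.
By maximality, at most $l|X\cap B|$ columns lie outside $X\cup Y$.
Together with the dual argument, this gives a set $\widehat X\supseteq X$ with
\[
|\widehat X|\le(l+1)|X|,\qquad\rho(X,E-\widehat X)<m,\qquad\rho(E-\widehat X,X)<m.
\]
Put $e=m+2ml$.
Take $X_0$ of size $g(e)+1$, and let $X_{i+1}=\widehat{X_i}$.
For large $j$, tightness gives $\kappa(X_0,E-X_{2l})\ge e$.
Hence there are $e$-element sets $S\subseteq X_0$ and $T\subseteq E-X_{2l}$, and a set $C$, such that $S\cup C$ and $T\cup C$ are both bases of $U=S\cup T\cup C$.
The nullity of $U$ is $e$.

Fix $i<l$, and put $A=X_{2i}$, $A'=E-X_{2i+2}$, $B_1=B\cap X_{2i+1}$, and $B_2=B-B_1$.
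Then $r(A\cup B_1)<|B_1|+m$ and $r(A'\cup B_2)<|B_2|+m$, so $\sqcap(A,A')<2m$.
As $U\cap A$ and $U\cap A'$ are independent, their union has nullity less than $2m$.
So each of the $l$ sets $U\cap(X_{2i+2}-X_{2i})$ has rank more than $e-2m$ in $(M|U)^*$.
This gives a stack minor of rank at least $m$, a contradiction.

We may now assume that $M$ has a minor $Q$ whose dual is a stack of large rank $m$.
Every circuit of $Q$ meets all $l$ cobases.
By Lemma~\ref{circuits}, $Q$ has $2l$ disjoint circuits, so it has a circuit $V$ with $l\le|V|\le m/2$.
Then $(Q/V)^*$ has a stack minor of rank at least $m/2-1$, and we can repeat this $t$ times.
Adding suitable contracted elements to the circuits found, we obtain sets $V'_1,\dots,V'_t$ of size at least $l$, where $V'_i$ is a circuit of $M/(V'_1\cup\dots\cup V'_{i-1})$.
Choose $l$-element sets $V_i\subseteq V'_i$, and let $R$ be the union of the sets $V'_i-V_i$.
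\end{proof}

\begin{lemma}
\label{hubs}
Suppose that $\cM$ has unbounded branch-width.
For all $m$ and $q$, some $M\in\cM$ has an independent set $X$, partitioned into $X_1,\dots,X_m$, and elements $y_1,\dots,y_m$ outside $X$, such that $X_a\cup y_a$ is a circuit of $M/(X_1\cup\dots\cup X_{a-1})$ and
\[
\kappa_{M/(X-X_a-X_b)}(X_a,X_b)\ge q\qquad\text{whenever }a\ne b.
\]
\end{lemma}

\begin{proof}
Put $q'=q+mc+g(q+mc)$ and $l=g(q')+2$.
Choose $0=t_0<\dots<t_m=t-1$ with $t_{a+1}-t_a\ge f_{\ref{cheap}}(ml+l(t-t_{a+1}),1)$, fixing the differences from last to first.
By Theorem~\ref{t4} and Lemma~\ref{nest}, there is a $q'$-tight $M\in\cM$ with sets $R,V_1,\dots,V_t$ as in that lemma.
Put $Z=V_t$ and $X^a=X_1\cup\dots\cup X_a$.
We choose each $X_a\cup y_a$ inside $R\cup V_1\cup\dots\cup V_{t_a}$, so that
\begin{enumerate}
\item[(a)] $\kappa_{M/X^a}(S,T)\ge\kappa_M(S,T)-ac$ for disjoint $S,T\subseteq\bigcup_{i>t_a}V_i$; and
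\item[(b)] $\kappa_{M/(X^a-X_b)}(X_b,Z)\ge q'-ac$ for $b\le a$.
\end{enumerate}

Suppose that this has been done for some $a<m$.
By Lemma~\ref{link}, (b) also holds with $X_b$ replaced by a subset of size at most $l$.
Let $X'$ be the union of these subsets.
In $M/X^a$, let $U$ consist of a basis of $(R\cup V_1\cup\dots\cup V_{t_a})-X^a$ and the sets $V_i$ with $t_a<i\le t_{a+1}$.
Its nullity there is $t_{a+1}-t_a$, and each of its circuits contains the whole of the last $V_i$ that it meets.
Apply Lemma~\ref{cheap} in $M/(X^a-X')$ to the sets $X'\cup\bigcup_{i>t_{a+1}}V_i$ and $U$.
Let $X_{a+1}\cup y_{a+1}$ be a circuit of $M/X^a$ inside the resulting set $U'$.
Then (a) holds for $a+1$, and so does (b) when $b\le a$.
The set $X_{a+1}$ contains $l-1$ elements of some $V_i$ with $i>t_a$.
So tightness and (a) give (b) for $b=a+1$.

Finally, suppose that $(P,P')$ is a partition of the ground set of $M/(X-X_a-X_b)$ with $X_a\subseteq P$, $X_b\subseteq P'$, and $\lambda(P)<q$.
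By (a), $\kappa_M(Z\cap P,Z\cap P')<q+mc$.
By tightness and symmetry, we may assume that $|Z\cap P|\le g(q+mc)$.
Then $P-Z$ has connectivity less than $q'-mc$ in $M/(X-X_a)$, contrary to (b).
\end{proof}

\begin{proposition}
\label{unbounded}
If there is no good strip, then $\cM$ has bounded branch-width.
\end{proposition}

\begin{proof}
Suppose otherwise, and fix $m$.
List the pairs $(a,b)$ with $1\le a\le c<b\le c+m$ in nondecreasing order of $b$.
Choose integers $q_{cm+1},q_{cm},\dots,q_1$ in turn, each sufficiently large in terms of $\cM$, $m$, and the one chosen before.
Apply Lemma~\ref{hubs} with $c+m$ and $q_1$.
We treat the pairs in order, while enlarging a set $R$, initially empty, such that $X\cup R$ is independent.
Before step $i$, every untreated pair will satisfy
\begin{equation}
\label{keep}
\kappa_{M/(R\cup(X-X_a-X_b))}(X_a,X_b)\ge q_i.
\end{equation}
Treating $(a,b)$ will produce a set $L_{ab}$ of $4c$ new columns spanned by $X\cup R$, and sets $S_{ab}\subseteq X_a$ and $T_{ab}\subseteq X_b$ of $3c$ new rows each, such that
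\begin{equation}
\label{ports}
\rho(S_{ab},L_{ab})=\rho(T_{ab},L_{ab})=3c,\qquad\rho(H,L_{ab})<c.
\end{equation}
Here $H$ is the set of rows chosen in earlier steps, and $\rho$ refers to any basis containing $X\cup R$.

At step $i$, apply Lemma~\ref{link} to~\eqref{keep} with $j=q_i$.
This gives a set $C$ of nullity $q_i$ in $M/(X\cup R)$.
For each later pair $(a',b')$, two applications of the same lemma give sets $S'\subseteq X_{a'}$ and $T'\subseteq X_{b'}$ of size $q_{i+1}+c$ with
\[
\kappa_{M/(R\cup(X-S'-T'))}(S',T')=q_{i+1}+c.
\]
Let $X'$ be the union of these sets.
Apply Lemma~\ref{cheap} to $X'$ and $C$ in $M/(R\cup(X-X'))$.
We get a set $U'\subseteq C$ of large nullity whose contraction leaves~\eqref{keep} true, with $q_{i+1}$, for all later pairs.
Add to $R$ a basis of $U'$ in $M/(X\cup R)$.

The other elements of $U'$ are now columns spanned by $X\cup R$.
By the choice of $C$, they are independent on $X_a$ and independent on $X_b$.
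Set aside the boundedly many that were chosen earlier or that are among $y_1,\dots,y_{c+m}$.
On $H$, the rest form a large matroid of bounded rank.
By Ramsey's theorem it has a large uniform restriction, whose rank must be less than $c$.
Take $L_{ab}$ from this restriction.
It has rank at least $3c$ on each of $X_a-H$ and $X_b-H$, so we can choose $S_{ab}$ and $T_{ab}$ to satisfy~\eqref{ports}.

After the last step, extend $X\cup R$ to a basis.
Take $y_1,\dots,y_c$ as constants.
For each $b>c$, form a bead from $y_b$ and all the sets $L_{ab}$, $S_{ab}$, and $T_{ab}$.
Let $m$ grow and extract a strip, with corresponding sets of families $\{y\}$, $L_a$, $S_a$, and $T_a$.

Let $L'$ be the set of families in $L_a$ with no neighbor in $S_a$ in the graph $K$.
The rank between all members of $S_a$ and all members of $L'$ is then finite.
But, by (F1) and~\eqref{ports}, each successive bead raises this rank by at least $(|L'|-c)-(c-1)$.
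So $|L'|<2c$.
The same holds with $T_a$ in place of $S_a$.
Hence some family in $L_a$ has neighbors in both $S_a$ and $T_a$.

For every $b$, the column $y_b$ is adjacent to all of $X_b$ and to nothing in $X_{b'}$ for $b'>b$.
By (F2), every family in $T_a$ is therefore joined to $y$ in $K$.
So the component of $K$ containing $y$ meets each of $S_1,\dots,S_c$.
By (F2) again, its rows have rank $c$ on the constants.
Lemma~\ref{hub} shows that this component is a good strip, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kc}]
Let $\cM$ be the class of matroids with no minor isomorphic to a $k$-necklace of length $n$.
It is closed under minors and duality, and it omits $U_{c,n}$.
By Lemmas~\ref{tidy}, \ref{count}, and~\ref{close}, there is no good strip.
Proposition~\ref{unbounded} bounds the branch-width of $\cM$, and Proposition~\ref{bounded} then bounds the size of its $(k,s)$-connected sets.
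\end{proof}

\section{Unavoidable Minors of Internally $4$-Connected Matroids}
\label{4proof}

When $c=3$, a reduced strip has so few families that we can list the possibilities.

\begin{proof}[Proof of Theorem~\ref{4c}]
Let $\cM$ be the class of matroids that have none of the listed matroids, or their duals, as a minor.
Suppose that $\cM$ has arbitrarily large $(4,s)$-connected sets.
By Propositions~\ref{bounded} and~\ref{unbounded}, there is a good strip, and hence a reduced one.
By Lemma~\ref{count}, $K$ is a star with two, three, or four vertices.
Dualizing and reversing time if necessary, we may assume that its center $h$ is a row family.
By Lemma~\ref{restrict}, every connected proper subset of $W$ has width at most two, while $\omega(W)\ge3$.

Suppose first that $|W|=4$.
Then $\omega(h)=0$, each leaf has width one, and $\omega(W)=3$.
Discard all constants except three rows on which the columns have rank three.
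Each bead is then an independent cocircuit that spans the constants, and discarding a bead amounts to deleting it.
We may therefore choose any of the four families as the row family.
Each choice gives a good strip with the least number of families, so its three leaves again have width one.
It follows that $\{x_t,y_t,x_u,y_u\}$ is a circuit for all distinct $x,y\in W$ and distinct times $t,u$.

Identify $n$ beads with the edge set of $K_{4,n}$.
The restriction to this set has rank $n+3$, and every $4$-cycle is a circuit.
Hence every tree spans all edges between its vertices.
So cycles are dependent and spanning trees are bases.
The restriction is thus $M(K_{4,n})$, a contradiction.

Now let $|W|\le3$.
Form new beads as in the proof of Lemma~\ref{tidy}.
The $i$th has the member $h_i$ of $h$ with time $2i$.
From each column family it has the member with time $2i+1$ if that family is joined to $h$ in $K_0$, and the member with time $2i$ otherwise.
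Lemma~\ref{close} gives a $4$-necklace on $n$ such beads.
A circuit of the strip that lies in these beads is a union of circuits of the necklace, and likewise for cocircuits.

Let $Y$ consist of $\omega(p)+1$ members of a column family $p$ in these beads, taken from consecutive beads if $hp\in K_0$.
Let $X$ consist of the constant rows and all rows earlier than $Y$.
By Lemma~\ref{span}, $Y$ is a circuit on $X$.
Let $X'$ be the set of the other rows in the chosen beads that have a neighbor in $Y$.
Then $X'\cup Y$ is a circuit, provided that $Y$ is independent on $X\cup x$ for each $x\in X'$.
This follows from (F2) when $x$ has just one neighbor in $Y$.

The only other case is, up to a shift, $Y=\{p_1,p_2,p_3\}$ and $x=h_2$.
Suppose that $Y$ is dependent on $X\cup h_2$.
By invariance, $\{p_2,p_3\}$ spans, on $X\cup h_2$, every member of $p$ whose time lies between those of $p_1$ and $h_2$.
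Any two such members are independent, and so they span $p_2$.
This is impossible, since $p_2$ is adjacent to $h_2$ and they are not.
Thus $X'\cup Y$ is always a circuit.
The dual argument gives a cocircuit through $\omega(h)+1$ members of $h$.

If $W=\{h,p\}$, then $\omega(h),\omega(p)\in\{1,2\}$.
These circuits and cocircuits give a wide fan if $hp\in K_0$, and a wide spike otherwise.
If $W=\{h,p,q\}$, then $\omega(p),\omega(q)\ge1$, so $\omega(h)\le1$.
When $\omega(h)=0$, we get a paddle.
When $\omega(h)=1$, we have $\omega(p)=\omega(q)=1$.
We then get a double spike, a spiked fan, or a double fan, according as $K_0$ has zero, one, or two edges.
Each case contradicts the definition of $\cM$.
\end{proof}

\section{Consequences and Further Questions}
\label{conclusion}

A $k$-necklace has path-width at most $4k$.
So Theorem~\ref{kc} shows that every sufficiently large $k$-connected matroid has a large $(k,10k^2)$-connected minor of path-width at most $4k$, however large its own branch-width may be.

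The unavoidable parallel minors in~\cite{cdov} were obtained by starting from a list of unavoidable minors and then controlling the edges that cannot be deleted.
Chun and Oxley~\cite{co} found the unavoidable parallel minors of $3$-connected regular matroids.
Theorem~\ref{kc} supplies the starting list for every connectivity, and it would be interesting to carry out the second step in this generality.

Our proof uses compactness and gives no explicit bound on $f_{\ref{kc}}$.
We also do not claim that the list in Theorem~\ref{4c} is irredundant.
Finding reasonable bounds, and deciding which $k$-necklaces are minor-minimal, are natural next problems.

\end{document}
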